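\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\newcommand{\Reach}{\textsf{Reach}}
\newcommand{\Push}{\textsf{Push}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{The Time--Space Tradeoff for Searching High Treewidth Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a tree decomposition of width $w$, reachability in an $n$ vertex directed graph can be decided in polynomial time and $O(w\log n)$ space, by a theorem of Jain and Tewari. We study the time needed when less space is available. Our model allows arbitrary randomized computation, but an algorithm may inspect only vertices that it knows to be reachable from the source, or to reach the target. It includes the NNJAG, the standard model for lower bounds on this problem.

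We show that, for $\log^2 n\le w\le n^{1-\epsilon}$, the optimal time in space $S$ is $n^{\Theta(\log((w\log n)/S))}$ as $S$ ranges from order $\log n\log w$ to order $w\log n$. Thus polynomial time requires $\Theta(w\log n)$ space in this model, logarithmic factor included. The upper bound is achieved by a deterministic Turing machine.
\end{abstract}

\section{Introduction}
The problem {\Reach} asks whether a directed graph on $n$ vertices has a path from a given vertex $u$ to a given vertex $v$. It is complete for $\mathsf{NL}$. Breadth first search solves it in polynomial time but stores a linear number of bits. Savitch's algorithm stores $O(\log^2 n)$ bits but runs for $n^{\Theta(\log n)}$ steps \cite{Savitch}. Wigderson asked how far the two goals can be combined, and in particular whether polynomial time is possible in $O(n^{1-\epsilon})$ space \cite{Wigderson}.

The best known space bound for polynomial time is $n/2^{\Theta(\sqrt{\log n})}$, due to Barnes et al.\ \cite{BBRS}. Their method has recently been carried over to catalytic space \cite{Chmel,Edenhofer}. Graphs with small separators admit better bounds. Asano et al.\ obtained $\tilde O(\sqrt n)$ space for planar graphs \cite{Asano}. Jain and Tewari obtained $O(w\log n)$ space for any graph given with a tree decomposition of width $w$ \cite{JT}. Their algorithm stores a bit for each vertex of $O(\log n)$ bags, and it is natural to ask how many of these bits are needed.

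A superpolynomial time lower bound for Turing machines would separate $\mathsf{L}$ from $\mathsf{NL}$, so such questions are studied in models that restrict access to the graph. Cook and Rackoff introduced jumping automata on graphs \cite{CR}, and Poon extended them to the NNJAG, which also sees the names of vertices \cite{Poon}. Edmonds, Poon and Achlioptas showed that an NNJAG with space $S\le n^{1-\epsilon}$ needs time $2^{\Omega(\log^2(n/S))}$. For larger $S$ their exponent loses a factor of $\log\log n$ \cite{EPA}. Padding their graphs with isolated vertices gives a bound for treewidth $w$, but it is superpolynomial in $n$ only when $S\le w/2^{\omega(\sqrt{\log n})}$.

\subsection*{Our Result}
We determine the tradeoff between time, space and treewidth for \emph{marking algorithms} (Definition~\ref{def:model}). Such an algorithm searches forward from $u$ and backward from $v$, and may use its memory in any way. BFS, DFS, the NNJAG and the search procedures of \cite{BBRS,JT} are all covered by our lower bound.

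\begin{theorem}\label{thm:main}
For every $\epsilon>0$ there is a constant $C$ such that the following holds. Let $\log^2 n\le w\le n^{1-\epsilon}$ and $C\log n\log w\le S\le (w\log n)/C$. On $n$ vertex graphs given with a tree decomposition of width $w$, the optimal time of a marking algorithm that solves {\Reach} in space $S$ is
\[ n^{\Theta\left(\log \frac{w\log n}{S}\right)}. \]
The upper bound holds on a deterministic Turing machine. The lower bound holds for nonuniform randomized algorithms, even on acyclic graphs.
\end{theorem}

Hence the space bound of Jain and Tewari is optimal for marking algorithms: $o(w\log n)$ space forces superpolynomial time. This is so even when the memory can hold many complete bags. For general graphs, our proof gives time $2^{\Omega(\log^2(n/S))}$ without the $\log\log n$ loss, which matches Barnes et al.

The upper bound combines the vertex classes of Barnes et al.\ with a recursion on the tree decomposition. The lower bound divides time into windows and takes a union bound over the states in which a window can begin. This method is due to Borodin and Cook \cite{BC}, and its recursive use for reachability comes from \cite{EPA}. By itself it stops working when $S$ exceeds $w$, since a state can then describe everything that crosses a separator. Our main step is to charge the memory to individual parts of the graph. While an algorithm works on one part, it either keeps information about the others, which leaves less space for the recursion, or it loses that information and has to repeat work. This is a version, for arbitrary encodings of information, of the tree pebbling argument of Paterson and Hewitt \cite{PH}.

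We do not settle Wigderson's question for Turing machines. An algorithm that reads the edges of vertices it has not reached is outside our model. Moreover, Cook and Mertz have shown that unrestricted machines can beat pebbling bounds \cite{CM}.

Section~\ref{sec:prelim} contains the definitions and two standard lemmas. We give the algorithm in Section~\ref{sec:upper} and prove the lower bound in Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}
We write $[n]=\{1,\ldots,n\}$ and take logarithms to base $2$. A \emph{tree decomposition} of $G$ is a tree whose nodes $\alpha$ carry \emph{bags} $B(\alpha)\subseteq V(G)$. The two ends of every edge must share a bag, and the nodes whose bags contain any given vertex must form a nonempty subtree. The \emph{width} is the largest bag size minus one. We assume that a given decomposition has $n^{O(1)}$ nodes.

\begin{definition}\label{def:model}
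Fix the vertex set $[n]$ and the vertices $u,v$. A deterministic \emph{marking algorithm} with space $S$ has at most $2^S$ states for each time $t=0,1,\ldots$. A state $q$ has a set $F(q)\ni u$ of \emph{marked} vertices and a set $F'(q)\ni v$ of \emph{backward marked} vertices. In the start state these sets are $\{u\}$ and $\{v\}$.

A state either halts with an answer or makes a \emph{probe}. A probe asks for the set of out-neighbors of a vertex in $F(q)$, or the set of in-neighbors of a vertex in $F'(q)$. The next state $q'$ is any function of $q$ and the reply, subject to one rule: $F(q')\setminus F(q)$ consists of out-neighbors just reported, and $F'(q')\setminus F'(q)$ consists of in-neighbors just reported. The \emph{time} is the maximum number of probes.

A randomized marking algorithm is a distribution over deterministic ones. It must be correct with probability at least $2/3$ on every input.
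\end{definition}

The clock, the random bits and the tree decomposition cost no space. Marks may be dropped at any time and encoded in any way. For an NNJAG, the state consists of the control state and the pebble positions, and the marked vertices are the pebbled ones. (A pebble placed on $v$ is of no use in our graphs, where $v$ is a sink.)

\begin{lemma}\label{lem:balance}
A tree decomposition of width $w\ge1$ can be transformed in logspace into a binary one of width $O(w)$ and depth $O(\log n)$.
\end{lemma}
\begin{proof}
Elberfeld, Jakoby and Tantau compute in logspace, for a graph of constant treewidth, a binary tree decomposition of constant width and logarithmic depth \cite{EJT}. Apply this to the tree of the given decomposition. Then, in each new bag, replace every node of the old tree by the vertices of its bag.
\end{proof}

We also need the following well known expanders. We write $\Gamma(X)=\bigcup_{j\in X}\Gamma(j)$.

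\begin{lemma}\label{lem:expander}
For all integers $\Delta\ge2$ and $W\ge1$ there are sets $\Gamma(1),\ldots,\Gamma(W)\subseteq[W]$, each of size at most $\Delta$, such that $|\Gamma(X)|\ge(\Delta-2)|X|$ whenever $|X|\le W/(20\Delta^4)$.
\end{lemma}
\begin{proof}
Form each set from $\Delta$ independent uniform samples. If a set $X$ of size $x$ fails, then at least $2x$ of its $\Delta x$ samples repeat an earlier one. The probability that some set of size $x\le W/(20\Delta^4)$ fails is therefore at most
\[ \binom{W}{x}\binom{\Delta x}{2x}\Bigl(\frac{\Delta x}{W}\Bigr)^{2x}\le\Bigl(\frac{e^3\Delta^4x}{4W}\Bigr)^x\le3^{-x}. \]
The sum over $x\ge1$ is less than $1$.
\end{proof}

\section{Deciding Reachability in Less Space}\label{sec:upper}
In this section we prove the upper bound.

\begin{theorem}\label{thm:upper}
Given $G,u,v$, a tree decomposition of $G$ of width $w$, and an integer $2\le k\le w$, a deterministic Turing machine solves {\Reach} in $n^{O(\log k)}$ time and $O((w/k+\log k)\log n)$ space. For a fixed decomposition, this machine is a marking algorithm.
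\end{theorem}

We first apply Lemma~\ref{lem:balance}. Let $X_\alpha$ be the set of vertices whose highest bag is $B(\alpha)$. Let $U_\alpha$ be the union of the sets $X_{\alpha'}$ over the subtree rooted at $\alpha$. We denote a missing child by NULL and put $U_{\mathrm{NULL}}=\emptyset$. No edge joins the sets $U_{\alpha'}$ of the two children of a node.

Split each $X_\alpha$, in order of vertex names, into \emph{classes} $X_{\alpha,1},\ldots,X_{\alpha,k}$ of size $O(w/k)$. A \emph{register} is a bit-vector that records the marked vertices of one class.

\begin{algorithm}[h]
\DontPrintSemicolon
\KwIn{A node $\alpha$, a power of two $d$, and registers $I$ and $J$}
Mark in $J$ each vertex of its class that is marked in $I$ or is an out-neighbor of a vertex marked in $I$\;
\lIf{$\alpha=\mathrm{NULL}$ or $d=1$}{return}
\For{$(a,c)\in[k]\times[k]$}{
 Let $P$ and $R$ be empty registers for $X_{\alpha,a}$ and $X_{\alpha,c}$\;
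 $\Push(\alpha,d/2,I,P)$\;
 \For{both children $\alpha'$ of $\alpha$, all $I'\in\{I,P\}$ and all $J'\in\{R,J\}$}{
  $\Push(\alpha',d,I',J')$\;}
 $\Push(\alpha,d/2,R,J)$\;}
\caption{$\Push(\alpha,d,I,J)$}
\end{algorithm}

\begin{lemma}\label{lem:push}
$\Push(\alpha,d,I,J)$ marks only vertices reachable from those marked in $I$. Let $x_0,\ldots,x_m$ be a path with $m\le d$ whose interior lies in $U_\alpha$. If $x_0$ is marked in $I$ and $x_m$ belongs to the class of $J$, then the call marks $x_m$ in $J$.
\end{lemma}
\begin{proof}
The first statement holds because marks are created only in line 1. We prove the second by induction on the recursion. Line 1 handles $m\le1$, which includes the cases $\alpha=\mathrm{NULL}$ and $d=1$.

Let $m\ge2$. Let $i\le d/2$ be the largest index such that $i=0$ or $x_i$ is an interior vertex in $X_\alpha$. Let $j>i$ be the smallest index such that $j=m$ or $x_j\in X_\alpha$. Then $j=m$ or $j>d/2$. The vertices strictly between $x_i$ and $x_j$ lie in $U_{\alpha'}$ for a single child $\alpha'$.

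Consider an iteration in which the class of $P$ contains $x_i$ if $i>0$, and the class of $R$ contains $x_j$ if $j<m$. After the first call, $x_i$ is marked in $I$ or $P$. One of the calls for $\alpha'$ then marks $x_j$, in $J$ if $j=m$ and in $R$ otherwise. In the latter case the last call marks $x_m$ in $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Call {\Push} at the root with $d=2^{\lceil\log n\rceil}$, using one-bit registers for $u$ and $v$, with $u$ marked. Lemma~\ref{lem:push} gives correctness. The recursion has depth $O(\log n)$ and each call makes at most $10k^2$ calls, so the time is $n^{O(\log k)}$.

A stack frame holds $P$, $R$, $a$, $c$ and the position of the call in progress. This takes $O(w/k+\log k)$ bits. The arguments of a call can be recomputed from the stack in $O(\log n)$ space, as can the position of a vertex in its class. Finally, the machine only needs to examine edges that leave marked vertices.
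\end{proof}

\section{Proving the Lower Bound}\label{sec:lower}
In this section we prove the following theorem. We have not tried to optimize the constants.

\begin{theorem}\label{thm:lower}
Let $\log^2n\le w\le n$ and $S\ge\log n$, and suppose that
\[ k=\min\Bigl\{\frac{w\log(n/w)}{S},\ \frac nw\Bigr\}\ge2^{1100}. \]
There is a tree decomposition of width at most $w$ on the vertex set $[n]$ with the following property. Every randomized marking algorithm with space $S$ that solves {\Reach} on all acyclic graphs having this decomposition takes time more than $(n/w)^{(\log k)/2000}$.
\end{theorem}

Let $Q\ge2^{11}$ be a power of two and let $\mu$ be a positive integer. We choose them at the end of the section. The other parameters are
\[ \Delta=Q^2,\quad D=Q^{12},\quad b=D\mu,\quad W=Db,\quad M=\Delta b/16,\quad L=\log D,\quad \Lambda=Q^L. \]
Fix sets $\Gamma(j)$ as in Lemma~\ref{lem:expander}. Since $M\le W/(20\Delta^4)$, the lemma applies to all sets of size at most $M$.

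\subsection{Constructing the Hard Graphs}
A \emph{gadget} is an acyclic graph with a list of \emph{lanes}. Each lane has its own input vertex and output vertex, which may coincide. The input of a lane reaches its output, and every vertex of the gadget reaches at most one output. When a gadget is used as a part of a larger graph, new edges enter it only at inputs and leave it only at outputs.

We define two kinds of random gadgets. Different parts always use independent random choices.

\begin{definition}\label{def:block}
A \emph{block} has $b$ lanes and a \emph{network} has $W$ lanes. A block of height $0$ consists of $b$ isolated vertices. A block of height $h\ge1$ is built as follows.
\begin{itemize}
\item A network of level $0$ is the disjoint union of $D$ blocks of height $h-1$.
\item For $i\in[L]$, a network of level $i$ is made from three networks $A,C',C''$ of level $i-1$. Its inputs are those of $A$, and its outputs are new vertices $z_1,\ldots,z_W$. Number the lanes of $C'\cup C''$ by $[2W]$ and choose a uniformly random permutation $\sigma$ of $[2W]$. We call the outputs of $A$ \emph{forks} and the outputs of $C'\cup C''$ \emph{exits}. Fork $j$ gets edges to the inputs of lane $\sigma(j)$ and of the \emph{decoy} lanes $\sigma(W+y)$, $y\in\Gamma(j)$. For each $j\in[W]$, the exit of lane $\sigma(j)$ gets an edge to $z_j$.
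\item The block is made from one network of level $L$, whose lanes are divided into $b$ fixed groups of size $D$. We call the outputs of this network the \emph{exits} of the block. For each group we add a new input with edges to all inputs of the group. We also add a new output with an edge from one uniformly random exit of the group.
\end{itemize}
The blocks of height $h-1$ used here are the \emph{children} of the block. A \emph{unit} is a network of positive level or a block of positive height.
\end{definition}

The exit of a decoy lane has no outgoing edge, so the only output that fork $j$ reaches is $z_j$. By induction, blocks and networks are gadgets. The forks share their decoys, which is why each level increases the size by only a constant factor.

\begin{lemma}\label{lem:size}
A block of height $h$ has at most $bQ^{48h}$ vertices. It has a tree decomposition, independent of the random choices, whose bags have size at most $7W$ and whose root bag contains all inputs and outputs.
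\end{lemma}
\begin{proof}
Level $0$ multiplies the size by $D$, each further level multiplies it by at most $4$, and the last step by at most $2$. The total factor is at most $2D\cdot4^L\le D^4=Q^{48}$.

For the decomposition, use the tree in which the children of a gadget's node are the nodes of the parts it is made from. The bag of a gadget consists of the inputs and outputs of the gadget and of these parts.
\end{proof}

We form a random graph $H$ from a block $\beta^*$ by adding edges from $u$ to all its inputs. For each vertex of $\beta^*$ we reserve two names in $[n]$ and choose one of them at random, independently. The name not chosen becomes an isolated vertex.

In the next two subsections we fix a deterministic marking algorithm with space $S$ that makes exactly $T$ probes, at times $0,\ldots,T-1$. All its probes ask for out-neighbors. We study its run on $H$.

\subsection{Bounding What a State Knows}
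A state may contain information about a unit in any form. We measure this information by how successful the subsequent probes are.

Fix a starting time $t$. In the following definitions, ``probed'' means probed since time $t$, and the status of a lane is taken just before the probe in question.
\begin{itemize}
\item In a network, a lane of $C'\cup C''$ is \emph{open} if exactly one probed fork has an edge to it and its exit is unprobed. A probed fork is \emph{rich} if it has edges to more than $\Delta/2$ open lanes.
\item In a block, a lane of its level $L$ network is \emph{open} if its exit is unprobed. A group is \emph{rich} if it has more than $D/2$ open lanes.
\end{itemize}
The first probe of each exit of a unit is a \emph{trial} of that unit. A trial is a \emph{hit} if its lane is an open lane of a rich fork or group, and the exit turns out to have an outgoing edge.

\begin{definition}
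A network is \emph{lucky at time $t$} if at least $b$ of its first $M$ trials from time $t$ on are hits. A block is lucky at time $t$ if at least $13\mu$ of its first $4b$ trials from time $t$ on are hits. The \emph{load} of a block $\beta$ at time $t$ is
\[ \lambda_t(\beta)=\#\{\text{vertices of $\beta$ marked at time $t$}\}+\mu\cdot\#\{\text{units in $\beta$ lucky at time $t$}\}. \]
The units in $\beta$ include $\beta$ itself and those nested in it at any depth.
\end{definition}

\begin{lemma}\label{lem:luck}
Fix the names, a time $t$, a state $q$ for that time, and $p$ distinct units. Run the algorithm from $q$. The probability that all $p$ units are lucky at time $t$ is at most $2^{-\mu p}$.
\end{lemma}
\begin{proof}
Condition on the replies received since time $t$. They determine the next probe, the open lanes, and the rich forks and groups.

Take two open lanes of the same fork, and compose $\sigma$ with the transposition of these lanes. This changes no reply received so far. Indeed, that fork points to both lanes, no other probed fork points to either, and neither exit has been probed. Thus all open lanes of a fork are equally likely to have an exit with an outgoing edge. At most one of them does. Hence a trial of a network is a hit with conditional probability at most $\rho=2/\Delta$. The same symmetry within a group gives the bound $\rho=2/D$ for a block.

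Consider the first $M$ trials of each chosen network and the first $4b$ trials of each chosen block. Start with the value $1$. At each such trial, divide the value by $1+\rho$, and double it if the trial is a hit. This process is a supermartingale, so its final expectation is at most $1$.

A lucky network contributes a factor of at least $2^be^{-b/8}\ge2^\mu$. A lucky block contributes a factor of at least $2^{13\mu}e^{-8\mu}\ge2^\mu$. Markov's inequality completes the proof.
\end{proof}

\begin{lemma}\label{lem:load}
Let $\mu\ge2\log n$ and $S'=S+\log T+5$. With probability at least $15/16-1/n$, we have $\lambda_0(\beta^*)=0$ and $\lambda_t(\beta^*)<3S'$ for all $t<T$.
\end{lemma}
\begin{proof}
There are at most $T2^S=2^{S'}/32$ pairs $(t,q)$. In the actual run every marked vertex is reachable from $u$, so every marked name of $\beta^*$ is a chosen name. If $F(q)$ contains at least $S'$ of the reserved names, all of them are chosen with probability at most $2^{-S'}$. Except with probability $1/32$, therefore, fewer than $S'$ vertices of $\beta^*$ are marked at any time.

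Let $p=\lceil2S'/\mu\rceil$. There are at most $n$ units, since each has its own outputs. By Lemma~\ref{lem:luck}, the probability that some pair $(t,q)$ has $p$ lucky units is at most
\[ T2^S\,n^p\,2^{-\mu p}\le T2^S\,2^{-\mu p/2}\le1/32. \]
Otherwise the lucky units always contribute less than $2S'$ to the load.

At time $0$ no vertex of $\beta^*$ is marked. The start state is fixed, so some unit is lucky at time $0$ with probability at most $n2^{-\mu}\le1/n$.
\end{proof}

\subsection{Bounding the Number of Outputs Reached}
The next lemma is deterministic. It says that each additional $\mu$ of load saves the algorithm at most one factor of $\Lambda$ in time. We always count distinct probed vertices.

\begin{lemma}\label{lem:progress}
Let $\beta$ be a block of height $h$, let $r\ge0$ be an integer, and let $0\le t_0<t_1\le T$. Suppose that
\[ \lambda_{t_0}(\beta)<\mu,\qquad \lambda_t(\beta)<(r+1)\mu\ \text{ for all }t\in[t_0,t_1),\qquad t_1-t_0\le\Lambda^{h-r}. \]
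Then fewer than $22\mu$ outputs of $\beta$ are probed during $[t_0,t_1)$.
\end{lemma}
\begin{proof}
We use induction on $h$, for all $r$ at once. If $h\le r$, the interval contains at most one probe. So let $h>r$ and put $\tau=\Lambda^{h-1-r}$.

Call a time $t\in[t_0,t_1)$ \emph{quiet} if some child $\gamma$ of $\beta$ satisfies $\lambda_t(\beta)-\lambda_t(\gamma)<\mu$. Choose one such child and call it \emph{exceptional} at $t$. The definition of load gives two facts.
\begin{enumerate}
\item[(a)] At a quiet time, every other child has load less than $\mu$. In the part of $\beta$ outside the exceptional child, no unit is lucky and fewer than $\mu$ vertices are marked.
\item[(b)] At a time that is not quiet, every child has load at most $\lambda_t(\beta)-\mu<r\mu$.
\end{enumerate}
The time $t_0$ is quiet. Starting there, divide $[t_0,t_1)$ into \emph{windows}. The window that begins at $t$ is $[t,t')$, where $t'$ is the first quiet time with $t'\ge t+\tau$, or $t'=t_1$ if there is none. Every window begins at a quiet time, and there are at most $\Lambda=Q^L$ windows.

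\medskip\noindent\emph{Networks of level $0$.}
Let $t^*$ be the last quiet time in a window $[t,t')$. Then $t^*<t+\tau$. Consider a child that is exceptional at neither $t$ nor $t^*$. By (a) and the induction hypothesis with parameter $r$, fewer than $22\mu$ of its outputs are probed during $[t,t^*)$.

The same holds during $[t^*,t')$. If $r=0$, then all times are quiet and this interval contains one probe. If $r\ge1$, then by (a) and (b) the load of the child starts below $\mu$ and stays below $r\mu$. The interval has length at most $\Lambda^{h-r}=\Lambda^{(h-1)-(r-1)}$, so the induction hypothesis applies with parameter $r-1$.

The exceptional children have at most $2b$ outputs together. Hence, in one window, each level $0$ network formed from children of $\beta$ has at most $44\mu D+2b=46b$ outputs probed.

\medskip\noindent\emph{Networks of higher level.}
Let $N$ be a network of level $i\in[L]$ in the construction of $\beta$ from its children. We show by induction on $i$ that at most $4b$ outputs of $N$ are probed during any sequence of at most $Q^i$ consecutive windows.

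Split the sequence into at most $Q$ sequences of at most $Q^{i-1}$ windows. The bound for level $i-1$ shows that each of $A,C',C''$ has at most $46Qb$ outputs probed. Since $92Qb\le M$, at most $M$ forks and at most $M$ exits of $N$ are probed. We count trials and hits from the quiet time $t$ at which the sequence begins.

Call an output of $N$ \emph{inherited} if it is reachable from a vertex of $N$ that is marked at time $t$. Each vertex of $N$ reaches at most one output, and paths leave the exceptional child only through its $b$ outputs. By (a), there are at most $b+\mu\le2b$ inherited outputs.

Suppose that $z_j$ is probed and is not inherited. Its only in-neighbor is the exit of lane $\sigma(j)$, so this exit is probed during the sequence. Trace the mark on the exit backward from its first probe. We obtain a path of earlier probes that starts outside $N$. This path passes through fork $j$, the only fork with an edge to lane $\sigma(j)$. The lane is therefore open at the time of the trial. So either the trial is a hit, or fork $j$ is not rich.

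By (a), $N$ is not lucky at time $t$, so there are fewer than $b$ hits. It remains to count the probed forks that are not rich. A probed fork can only lose open lanes, so we may count them at the end of the sequence. Let $X$ be the set of probed forks, and suppose that $f$ of them are not rich. By Lemma~\ref{lem:expander}, the number of decoy lanes with exactly one neighbor in $X$ is at least
\[ 2|\Gamma(X)|-\Delta|X|\ge(\Delta-4)|X|. \]
All but at most $M$ of these lanes are open. On the other hand, there are at most $\Delta|X|-f\Delta/2$ open decoy lanes. Thus $f\le2(4|X|+M)/\Delta\le10M/\Delta<b$. In total, at most $2b+b+b=4b$ outputs of $N$ are probed.

\medskip\noindent\emph{The block.}
Taking $i=L$ shows that at most $4b$ exits of $\beta$ are probed during $[t_0,t_1)$. Every probed output of $\beta$ was marked at time $t_0$, or was found by a hit, or belongs to a group with at least $D/2$ probed exits. Since $\lambda_{t_0}(\beta)<\mu$, there are fewer than $\mu$ outputs of the first kind. For the same reason $\beta$ is not lucky at time $t_0$, so there are fewer than $13\mu$ of the second kind. There are at most $4b/(D/2)=8\mu$ of the third kind. The sum is less than $22\mu$.
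\end{proof}

\subsection{Completing the Proof}
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\ell=\log(n/w)$, and let $Q$ be the largest power of two with $Q^{100}\le k$. Then $Q\ge2^{11}$ and $\log Q\ge(\log k)/110$. Put
\[ \mu=\Bigl\lfloor\frac{w}{Q^{25}}\Bigr\rfloor,\qquad h=\Bigl\lfloor\frac{\ell}{48\log Q}\Bigr\rfloor,\qquad r=\lfloor h/2\rfloor,\qquad T=\Lambda^{h-r}. \]
Since $k\le n/w$, we have $h\ge2$ and $h\ge\ell/(96\log Q)$. Hence
\[ \log T\ge6h\log^2Q\ge\frac{\ell\log Q}{16}\ge\frac{\ell\log k}{2000}, \]
and it suffices to rule out time $T$.

Since $S\ge\log n$, we have $Q^{100}\le k\le w$. This gives $\mu\ge w/(2Q^{25})\ge Q^{25}\sqrt w/2$, so $\mu\ge2\log n$ and $\mu\ge Q^{25}$. Also,
\[ S\le\frac{w\ell}{k}\le\frac{192\,h\mu\log Q}{Q^{75}}\le\frac{h\mu}{100},\qquad \log T+5\le12h\log^2Q+5\le\frac{h\mu}{100}. \]
Thus $3S'<(r+1)\mu$. Let $\beta^*$ have height $h$. By Lemmas~\ref{lem:load} and~\ref{lem:progress}, any deterministic algorithm of the kind fixed above probes fewer than $22\mu$ outputs of $\beta^*$, except with probability $1/16+1/n$.

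Let $G_0$ be the disjoint union of $H$ and an independent copy of $H$ with all edges reversed, in which $v$ takes the place of $u$. For $j\in[b]$, obtain $G_j$ by adding an edge from the $j$th output of the first half to the $j$th output of the second. All these graphs are acyclic. There is a path from $u$ to $v$ in every $G_j$ with $j\in[b]$, and there is none in $G_0$.

By Lemma~\ref{lem:size}, the graphs use at most $4bn/w+2\le n$ names. We make the remaining names isolated vertices, each with its own bag. Join the decompositions of the two blocks through a bag containing the outputs of both. Replace each vertex of the blocks by its two names, and add $u$ and $v$ to every bag. This is a single decomposition, valid for all our graphs, of width at most $14W+1\le w$.

Now fix a deterministic marking algorithm with space $S$ and time at most $T$, and pad it with probes of $u$ to take exactly $T$ steps. Condition on the second half of $G_0$. The replies to backward probes on $G_0$ are then fixed, so we can build them into the algorithm and replace those probes by probes of $u$. The bound above now applies to the first half. By symmetry it also applies to the second half.

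The runs on $G_0$ and $G_j$ are identical unless the run on $G_0$ probes an end of the added edge. For a uniformly random $j\in[b]$, this has probability at most
\[ 2\Bigl(\frac1{16}+\frac1n+\frac{22\mu}{b}\Bigr)<\frac13. \]
The same bound holds after averaging over the random choices of a randomized algorithm. But a correct algorithm accepts $G_j$ with probability at least $2/3$ and $G_0$ with probability at most $1/3$. This is a contradiction.
\end{proof}

For general graphs, taking $w=\lceil\sqrt{nS}\,\rceil$ in Theorem~\ref{thm:lower} gives time $2^{\Omega(\log^2(n/S))}$ whenever $S\ge\log n$ and $n/S$ is sufficiently large.

Finally, consider the parameters of Theorem~\ref{thm:main} and put $K=(w\log n)/S$. Theorem~\ref{thm:upper}, with $k$ a suitable constant multiple of $K$, gives space $S$ and time $n^{O(\log K)}$. In Theorem~\ref{thm:lower} we have $n/w\ge n^\epsilon$ and $k\ge\min\{\epsilon K,n^\epsilon\}$. Since $C\le K\le n$, a sufficiently large $C$ gives the lower bound $n^{\Omega(\log K)}$. This proves Theorem~\ref{thm:main}.

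\end{document}
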